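\documentclass[onecolumn,twoside]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Nz}{{\mathcal N}}
\newcommand{\tq}{\; : \;}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Defining sets and the minimum distance of powers of abelian codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the minimum distance of the componentwise powers of abelian codes over a fixed finite field. Good linear codes with good squares are known to exist. We prove that they can be neither cyclic nor semisimple abelian. If such a code has length $n$ and fixed rate $R>0$, then its square has minimum distance $O(n^{1-cR^2})$, and the minimum distance of its cube is bounded independently of $n$. If its square has linear minimum distance, then its rate is at most $\exp(-c(\ln n)^{1/4})$. In the other direction, cyclic codes of fixed rate can have squares of minimum distance $n^{1-\varepsilon}$. We also construct cyclic codes for which both the dimension and the minimum distance of the square are at least $n\exp(-O((\ln\ln n)^4))$. Finally, we apply the bounds to the size of the alphabet and to abelian subcodes of algebraic geometry codes.
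\end{abstract}

\section{Introduction}

The BCH bound estimates the minimum distance of a cyclic code from its defining set. Camion \cite{Camion} extended it to abelian codes through the apparent distance. Bernal, Bueno-Carre\~no and Sim\'on \cite{BBS} gave an algorithm for this bound and used it to design abelian codes of large dimension. Behind this design problem lies the question of how much one loses by requiring a code to be abelian. Long primitive BCH codes are bad \cite{LW}, and so are semisimple abelian codes whose lengths involve a fixed set of primes \cite{Berman}. It is not known whether asymptotically good cyclic or abelian codes exist over a fixed field (see \cite{MW,EKL}).

In secret sharing and multiparty computation one needs more than a good code $C$. Its square $C^2$, the span of the componentwise products of its words, must also have large minimum distance. Randriambololona \cite{Ran} proved that good binary codes with good squares exist. Cascudo \cite{Cas} studied this design problem for cyclic codes, using the description of the square by a sumset together with the BCH bound. We ask whether abelian codes can match general linear codes here.

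The first goal of this paper is to show that they cannot. For every semisimple abelian code over $\F_q$ of length $n$ and rate $R$, the true minimum distance $d$ of its square satisfies
\[R^2\ln d\leq 8\ln(q+1)\ln(2n/d).\]
We also prove a bound suited to small rates, and we show that higher powers have bounded minimum distance at any fixed rate. The reason is that a defining set is closed under multiplication by $q$. This forces its large Fourier coefficients to lie in a small subgroup, so tools from additive combinatorics \cite{Chang,CS,Sanders} produce cosets of subgroups where they usually produce Bohr sets. A coset with few zeros then yields a word of small weight.

The second goal is to see how far these bounds can be improved. For every fixed rate below $1/2$, we show that the best exponent of $n$ in $d(C^2)$ lies strictly between $0$ and $1$. The picture changes if the rate may tend slowly to zero. We construct cyclic codes whose rate and whose square's relative distance are both at least $\exp(-O((\ln\ln n)^4))$.

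Thus the existence of abelian codes of positive rate whose $t$-th power has linear minimum distance is settled, in the semisimple case and for all cyclic codes, for every $t\geq2$. We do not settle the classical case $t=1$.

Section II fixes the notation. Section III contains two technical results on defining sets and subgroups. In Section IV we prove the upper bounds, and in Section V we give the constructions. Section VI contains applications, including the extension to repeated-root cyclic codes.

\section{Notation and preliminaries}

We follow the notation of \cite{BBS}. Let $q$ be a power of a prime $p$. An abelian code is an ideal of
\[A_q(r_1,\dots,r_s)=\F_q[x_1,\dots,x_s]/\langle x_1^{r_1}-1,\dots,x_s^{r_s}-1\rangle.\]
We set $I=\Z_{r_1}\times\cdots\times\Z_{r_s}$ and $n=|I|$, and we write words as $f=\sum_{i\in I}f_iX^i$. All codes are nonzero. Except in Section~\ref{repeated}, we assume that $\gcd(n,q)=1$. The rate of $C$ is $\dim(C)/n$, its minimum distance is $d(C)$, and $\omega(f)$ is the weight of $f$.

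Fix primitive $r_k$-th roots of unity $\alpha_k$ in an extension $\LL$ of $\F_q$. The defining set of $C$ is
\[\D(C)=\{a\in I\tq f(\alpha_1^{a_1},\dots,\alpha_s^{a_s})=0\text{ for all }f\in C\},\]
and its set of nonzeros is $\Nz(C)=I\setminus\D(C)$. We call a subset of $I$, or a function on $I$, \emph{$q$-invariant} if it is preserved by $a\mapsto qa$. The sets of nonzeros of abelian codes are exactly the nonempty $q$-invariant sets, and $\dim(C)=|\Nz(C)|$.

Write $\alpha^{a\cdot i}=\prod_k\alpha_k^{a_ki_k}$ and $\chi_a=\sum_i\alpha^{-a\cdot i}X^i$. The $\LL$-span $C_\LL$ of $C$ has basis $\{\chi_a\tq a\in\Nz(C)\}$. By expanding words in a basis of $\LL$ over $\F_q$, one sees that $d(C_\LL)=d(C)$.

The componentwise product of two words is $f\star g=\sum_if_ig_iX^i$. The code $C_1\star C_2$ is spanned by the products of a word of $C_1$ and a word of $C_2$, and $C^t$ is the product of $t$ copies of $C$. Products of abelian codes are abelian. Since $\chi_a\star\chi_b=\chi_{a+b}$, we have the known formula (see \cite{Cas})
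\begin{equation}\label{sumset}
\Nz(C_1\star C_2)=\Nz(C_1)+\Nz(C_2).
\end{equation}

We also use complex Fourier analysis on $I$. Let $\widehat I$ be the group of complex characters of $I$. For a function $\nu$ on $I$ we put $\widehat\nu(\xi)=\sum_a\nu(a)\xi(a)$. We denote convolution by $*$ and the uniform probability measure on a set $A$ by $\mu_A$. Parseval's identity gives $\sum_\xi|\widehat\mu_A(\xi)|^2=n/|A|$. For a subgroup $H\leq\widehat I$, its annihilator $H^\perp\leq I$ has index $|H|$.

\section{Defining sets and subgroups}

We first apply the Singleton bound inside a coset. It shows that the defining set of a code of large minimum distance is dense in every large coset.

\begin{lemma}\label{coset}
Let $C$ be an abelian code of minimum distance $d$, and let $V\leq I$ have index $h<d$. Then every coset of $V$ contains at least $d/(2h)$ elements of $\D(C)$. That is, $\D(C)$ has relative density at least $d/(2n)$ in it.
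\end{lemma}

\begin{proof}
The group $V'=\{i\in I\tq\alpha^{a\cdot i}=1\text{ for all }a\in V\}$ has order $h$. The span of $\{\chi_a\tq a\in b+V\}$ consists of the words $\chi_b\star g$ with $g$ constant on each of the $n/h$ cosets of $V'$. The words of $C_\LL$ in this span form a subspace of codimension $z=|\D(C)\cap(b+V)|$.

If $z=n/h$, then $d\leq n=zh$. Otherwise the subspace contains a nonzero word supported on at most $z+1$ cosets of $V'$, so $d\leq(z+1)h$. As $d>h$, we have $z\geq1$, and hence $d\leq2zh$.
\end{proof}

\begin{definition}
For a probability measure $\nu$ on $I$ and $0<\eta\leq1$, we denote by $H(\nu,\eta)$ the subgroup of $\widehat I$ generated by the characters $\xi$ with $|\widehat\nu(\xi)|\geq\eta$.
\end{definition}

In general this group may be the whole of $\widehat I$, as happens for the uniform measure on an interval in $\Z_n$. The next result shows that it is small for $q$-invariant measures. The second half of the proof is the usual Riesz product proof of Chang's lemma \cite{Chang}.

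\begin{proposition}\label{spectrum}
Let $\nu$ be a $q$-invariant probability measure on $I$ with $\nu(a)\leq K/n$ for all $a$. Then
\[\ln|H(\nu,\eta)|\leq\frac{2\ln(q+1)\ln K}{\eta^2}.\]
\end{proposition}

\begin{proof}
Let $S=\{\xi\tq|\widehat\nu(\xi)|\geq\eta\}$. Since $\widehat\nu(\xi^q)=\widehat\nu(\xi)$, the set $S$ is closed under $q$-th powers. Choose $\xi_1,\dots,\xi_l\in S$ so that the groups $H_k=\langle\xi_1,\dots,\xi_k\rangle$ increase strictly from $H_0=\{1\}$ to $H_l=H(\nu,\eta)$. Put $o_k=[H_k:H_{k-1}]\geq2$, and let $j_k\geq1$ be the largest integer with $1+q+\cdots+q^{j_k-1}<o_k$. Then
\[o_k\leq1+q+\cdots+q^{j_k}\leq(q+1)^{j_k}.\]
Let $\Lambda$ be the list of characters $\xi_k^{q^j}$ with $1\leq k\leq l$ and $0\leq j<j_k$. Its members lie in $S$, and $|H(\nu,\eta)|\leq(q+1)^{|\Lambda|}$.

We claim that $\prod_{\lambda\in\Lambda}\lambda^{e_\lambda}\neq1$ whenever the exponents $e_\lambda\in\{-1,0,1\}$ are not all zero. Let $k$ be the largest index that occurs with a nonzero exponent. Modulo $H_{k-1}$, the product is $\xi_k^e$, where $e$ is a signed sum of distinct powers $q^j$ with $j<j_k$. Hence $0<|e|<o_k$, which proves the claim.

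For $\lambda\in\Lambda$ choose $\theta_\lambda$ of modulus $1$ with $\theta_\lambda\widehat\nu(\lambda)\geq\eta$, and set $u_\lambda=\mathrm{Re}(\theta_\lambda\lambda)$. By the claim, every nonempty product of the $u_\lambda$ with distinct indices has sum zero over $I$. We use Jensen's inequality and the bound $e^{\eta u}\leq\cosh\eta+u\sinh\eta$ for $|u|\leq1$. They give
\[e^{\eta^2|\Lambda|}\leq\sum_a\nu(a)\prod_\lambda e^{\eta u_\lambda(a)}
\leq\frac Kn\sum_a\prod_\lambda\bigl(\cosh\eta+u_\lambda(a)\sinh\eta\bigr)
=K(\cosh\eta)^{|\Lambda|}\leq Ke^{\eta^2|\Lambda|/2}.\]
Therefore $|\Lambda|\leq2\eta^{-2}\ln K$.
\end{proof}

\section{The minimum distance of a product of abelian codes}

\subsection{Products of two codes}

The next theorem is our main result.

\begin{theorem}\label{main}
Let $C_1$ and $C_2$ be abelian codes in $A_q(r_1,\dots,r_s)$ of rates $R_1$ and $R_2$, and let $d=d(C_1\star C_2)$. Then
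\[R_1R_2\ln d\leq8\ln(q+1)\ln(2n/d).\]
Equivalently, $d\leq(2n)^{1/(1+c)}$ with $c=R_1R_2/(8\ln(q+1))$.
\end{theorem}

\begin{proof}
Put $D=\D(C_1\star C_2)$, $K=2n/d$ and $\rho=\sqrt{R_1R_2}$. Let $\mu_j$ be the uniform measure on $\Nz(C_j)$, and for $S\subseteq\widehat I$ define
\[w(S)=\sum_{\xi\in S}|\widehat\mu_1(\xi)\widehat\mu_2(\xi)|.\]
By the Cauchy--Schwarz inequality, $w(\widehat I)\leq1/\rho$.

We claim that every subgroup $H\leq\widehat I$ with $|H|<d$ is strictly contained in a subgroup $H'$ such that
\begin{equation}\label{step}
\ln|H'|-\ln|H|\leq\frac{8\ln(q+1)\ln K}{\rho}\,w(H'\setminus H).
\end{equation}

By Lemma~\ref{coset}, each coset of $H^\perp$ contains at least $d/(2|H|)$ elements of $D$. Let $\nu$ be the probability measure that gives mass $1/|H|$ to each coset and spreads it uniformly over these elements. Then $\nu\leq2/d=K/n$. Multiplication by $q$ preserves $D$ and permutes the cosets, so $\nu$ is $q$-invariant. As all cosets have the same mass, $\widehat\nu$ vanishes on $H\setminus\{1\}$.

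By (\ref{sumset}), the measures $\mu_1*\mu_2$ and $\nu$ have disjoint supports. Hence $\sum_\xi\widehat\mu_1(\xi)\widehat\mu_2(\xi)\overline{\widehat\nu(\xi)}=0$, and the trivial character contributes $1$ to this sum. Setting $W(\eta)=w(\{\xi\notin H\tq|\widehat\nu(\xi)|\geq\eta\})$, we get
\[\int_0^1W(\eta)\,d\eta=\sum_{\xi\notin H}|\widehat\mu_1(\xi)\widehat\mu_2(\xi)\widehat\nu(\xi)|\geq1.\]
Since $W\leq1/\rho$, it follows that
\[\int_{\rho/2}^1W(\eta)\,d\eta\geq\frac12>\int_{\rho/2}^1\frac{\rho}{4\eta^2}\,d\eta.\]
So $W(\eta)\geq\rho/(4\eta^2)$ for some $\eta$. Take $H'=H\cdot H(\nu,\eta)$. Then $w(H'\setminus H)\geq\rho/(4\eta^2)>0$, and Proposition~\ref{spectrum} gives (\ref{step}).

Now start from the trivial subgroup and apply the claim until the order is at least $d$. The sets $H'\setminus H$ of the different steps are disjoint. Adding the inequalities (\ref{step}), we obtain $\ln d\leq8\ln(q+1)\ln K/\rho^2$.
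\end{proof}

\subsection{Codes of small rate}

For squares, Theorem~\ref{main} gives no information when the rate is below $(\ln n)^{-1/2}$. In that range we combine Proposition~\ref{spectrum} with the sampling method of Croot and Sisask \cite{CS}, in the form used by Sanders \cite{Sanders}. We take the set of \emph{all} almost periods, because that set is $q$-invariant.

\begin{proposition}\label{almost}
There is an absolute constant $c_1$ with the following property. Let $A\subseteq I$ be $q$-invariant with $|A|=Rn>0$, and let $0<\theta\leq1/2$. Then there is a subgroup $V\leq I$ with
\[\ln[I:V]\leq c_1\theta^{-2}\ln q\,\ln^4\frac{2}{R\theta}\]
such that $I\setminus(A+A)$ has relative density less than $\theta$ in some coset of $V$.
\end{proposition}

\begin{proof}
Let $D=I\setminus(A+A)$ and $F(y)=\sum_a\mu_A(a)1_D(a+y)$. The function $F$ is $q$-invariant and vanishes on $A$. Put
\[v=2+\ln(1/R),\qquad k=\lceil\log_2(4/(R\theta))\rceil,\qquad\varepsilon=\theta/(4ek).\]
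We write $\|g\|=(n^{-1}\sum_y|g(y)|^v)^{1/v}$ and consider the $q$-invariant set
\[P=\{t\in I\tq\|F(\cdot+t)-F\|\leq\varepsilon\}.\]

We first show that $P$ is large. For $\mathbf a\in A^l$ set $F_{\mathbf a}(y)=l^{-1}\sum_j1_D(a_j+y)$. By the Marcinkiewicz--Zygmund inequality, the mean of $\|F_{\mathbf a}-F\|$ over $A^l$ is $O(\sqrt{v/l})$. So for some $l=O(v/\varepsilon^2)$, at least half of the tuples satisfy $\|F_{\mathbf a}-F\|\leq\varepsilon/2$. These tuples have density at least $R^l/2$ in $I^l$, and therefore in some coset of the diagonal subgroup. If two of them differ by $(t,\dots,t)$, then $t\in P$ by the triangle inequality. Thus $|P|\geq R^ln/2$.

Let $H=H(\mu_P,1/2)$ and $V=H^\perp$. Proposition~\ref{spectrum} gives $\ln|H|\leq8l\ln(q+1)\ln(2/R)$, which is the required bound on the index.

If $t$ is a sum of $k$ elements of $P$, then $\|F(\cdot+t)-F\|\leq k\varepsilon$. Since $F$ vanishes on $A$, H\"older's inequality yields
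\[\sum_b\mu_A(b)F(b+t)\leq R^{-1/v}k\varepsilon\leq\theta/4.\]
Hence the measure $\sigma=\mu_A*\mu_A*\mu_P^{*k}$ satisfies $\sigma(D)\leq\theta/4$. Moreover,
\[|\sigma(D)-(\sigma*\mu_V)(D)|\leq\sum_{\xi\notin H}|\widehat\mu_A(\xi)|^2|\widehat\mu_P(\xi)|^k\leq\frac{2^{-k}}R\leq\frac\theta4.\]
So $(\sigma*\mu_V)(D)\leq\theta/2$. This number is a weighted average of the relative densities of $D$ in the cosets of $V$, and the result follows.
\end{proof}

\begin{theorem}\label{small}
There is an absolute constant $c_2$ such that every abelian code $C$ of rate $R$, with $d(C^2)=\delta n$, satisfies
\[\delta^2\ln(\delta n)\leq c_2\ln q\,\ln^4\frac2{R\delta}.\]
\end{theorem}

\begin{proof}
Apply Proposition~\ref{almost} with $A=\Nz(C)$ and $\theta=\delta/2$. By Lemma~\ref{coset} for $C^2$, the resulting subgroup has index at least $\delta n$.
\end{proof}

\begin{corollary}\label{bad}
Fix $q$, and consider a sequence of abelian codes $C$ with $n\to\infty$, rate $R$ and $d(C^2)=\delta n$.
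\begin{enumerate}
\item If $R$ is bounded away from zero, then $\delta\leq n^{-\Omega(1)}$.
\item If $\delta$ is bounded away from zero, then $R\leq\exp(-\Omega((\ln n)^{1/4}))$.
\item If $R\delta\geq\exp(-(\ln n)^{o(1)})$, then both $R$ and $\delta$ are at most $(\ln n)^{-1/2+o(1)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
All three statements follow at once from Theorems~\ref{main} and \ref{small}.
\end{proof}

\subsection{Higher powers}

From the third power on, the length disappears from the bound.

\begin{theorem}\label{cubes}
Let $C$ be an abelian code of rate $R$. Then
\[\ln d(C^t)\leq8R^{-2}\ln(q+1)\ln(1/R)\qquad\text{for all }t\geq3.\]
Moreover, there is an absolute constant $c_3$ such that $\ln d(C^t)\leq c_3\ln q\,\ln^4(2/R)$ for all $t\geq4$.
\end{theorem}

\begin{proof}
Put $A=\Nz(C)$. If $\Nz(C^t)$ contains a coset of a subgroup $V$, then $d(C^t)\leq[I:V]$ by Lemma~\ref{coset}. By (\ref{sumset}), the same then holds for every higher power.

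Let $H=H(\mu_A,R/2)$ and $V=H^\perp$. Fourier inversion gives
\[n\,\mu_A^{*3}(a)=\sum_{\xi\in H}\widehat\mu_A(\xi)^3\overline{\xi(a)}+\sum_{\xi\notin H}\widehat\mu_A(\xi)^3\overline{\xi(a)}.\]
The first sum is the average of the left side over $a+V$, so it is at least $1$ on some coset. The second has modulus at most $(R/2)\sum_\xi|\widehat\mu_A(\xi)|^2=1/2$. That coset therefore lies in $A+A+A=\Nz(C^3)$, and Proposition~\ref{spectrum} gives the first bound.

For the second bound, apply Proposition~\ref{almost} with $\theta=1/2$. The set $A+A$ contains more than half of a coset $b+V$. By the pigeonhole principle, $\Nz(C^4)$ contains $2b+V$.
\end{proof}

\begin{example}
Apply the construction of \cite[Section VI]{BBS}, which multiplies the dimension, to the repetition code of length $r$. We get the code $C$ in $A_q(r',r)$ with $\Nz(C)=\Z_{r'}\times\{0\}$. It has rate $1/r$, and $C^t=C$ has minimum distance $r$ for every $t$. So no bound in Theorem~\ref{cubes} can be smaller than $\ln(1/R)$ at these rates.
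\end{example}

\section{Cyclic codes whose squares have large minimum distance}

In this section $n=q^m-1$ and $I=\Z_n$.

\subsection{Codes of fixed rate}

We write $a\in\{0,\dots,n-1\}$ with $m$ digits in base $q$. Multiplication by $q$ rotates the digits. For $1\leq w<m$, let $T(m,w)$ be the set of those $a$ for which any $w$ cyclically consecutive digits have sum at most $(q-1)w/2-1$. Up to the choice of threshold, this is the restricted weight construction of Cascudo \cite{Cas}, and the distance estimate below is of the kind proved there. Our observation is that the rate stays positive when $w$ is proportional to $m$.

\begin{proposition}\label{fixed}
There is a function $r:(0,1)\to(0,1/2]$, with $r(\varepsilon)\geq e^{-O(1/\varepsilon)}$ and $r(\varepsilon)\to1/2$ as $\varepsilon\to1$, for which the following holds. For large $m$, the cyclic code $C_m$ with $\Nz(C_m)=T(m,\lfloor\varepsilon m\rfloor)$ satisfies $d(C_m^2)\geq n^{1-\varepsilon}$, and its rate is at least $r(\varepsilon)-o(1)$.
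\end{proposition}

\begin{proof}
Let $w=\lfloor\varepsilon m\rfloor$. There are $q^{m-w}-1$ consecutive integers $z<n$ whose top $w$ digits all equal $q-1$. Suppose that $a+b\equiv z\pmod n$ for such a $z$, with $a,b\in T(m,w)$. Then $a+b=z$ or $a+b+1=z+q^m$. In both cases there are carries $c_j\in\{0,1\}$ such that
\[a_j+b_j=q-1+qc_{j+1}-c_j\geq q-1+c_{j+1}-c_j\]
in the top $w$ positions. So these digits of $a$ and $b$ add up to at least $(q-1)w-1$, a contradiction. The BCH bound gives $d(C_m^2)\geq q^{m-w}\geq n^{1-\varepsilon}$.

Let $B$ be a standard Brownian motion on $[0,1]$, extended by $B(t+1)=B(t)+B(1)$, and define
\[r(\varepsilon)=\Pr\Bigl[\max_{0\leq t\leq1}\bigl(B(t+\varepsilon)-B(t)\bigr)<0\Bigr].\]
Apply Donsker's theorem to the partial sums of $m$ independent uniform digits, centered at their mean. It gives $\liminf_m|T(m,w)|/q^m\geq r(\varepsilon)$. As $\varepsilon\to1$, the maximum tends almost surely to $B(1)$, so $r(\varepsilon)\to1/2$.

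Finally, divide $[0,1]$ into $L=\lceil2/\varepsilon\rceil$ equal blocks. Require the increment of $B$ to be at most $-3/\sqrt L$ over each block, and at most $1/\sqrt L$ over each subinterval of a block. By scaling and independence, this event has probability $\kappa^L$ for an absolute constant $\kappa>0$. An interval of length $\varepsilon$ consists of at least one whole block and at most two partial blocks, so its increment is at most $-1/\sqrt L$. Hence $r(\varepsilon)\geq\kappa^L$.
\end{proof}

Let $\gamma_q(R)$ be the upper limit of $\ln d(C^2)/\ln n$ over all abelian codes over $\F_q$ of rate at least $R$, as their length $n$ tends to infinity. For $R>1/2$ the square is the whole space, by (\ref{sumset}). For smaller rates, Theorem~\ref{main} and Proposition~\ref{fixed} give the following.

\begin{corollary}\label{exponent}
If $0<R<1/2$, then $0<\gamma_q(R)<1$. Moreover, for an absolute constant $c_4$,
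\[\frac{R^2}{R^2+8\ln(q+1)}\leq1-\gamma_q(R)\leq\frac{c_4}{\ln(1/R)}.\]
\end{corollary}

\subsection{Codes of almost linear dimension}

Now we show that the loss of a power of $n$ disappears once the rate may tend slowly to zero. We use residues modulo a small divisor of $n$ to label the conjugates of a nonzero, as in the concatenated cyclic codes of Berlekamp and Justesen \cite{BJ}. For squares, the residue of a sum has to determine the labels of both summands.

\begin{definition}
A divisor $h$ of $n=q^m-1$ is \emph{separating} if, for $a,b,a',b'\in\Z_m$, the congruence $q^a+q^b\equiv q^{a'}+q^{b'}\pmod h$ implies that $(a,b)=(a',b')$ or $(a,b)=(b',a')$.
\end{definition}

\begin{proposition}\label{sidon}
Suppose that $n\geq4m$ and that $h$ is a separating divisor of $n$. Then there is a cyclic code $C$ of length $n$ over $\F_q$ with
\[\dim(C)\geq\frac n{16h}\qquad\text{and}\qquad d(C^2)\geq\frac n{4mh}.\]
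\end{proposition}

\begin{proof}
Let $l=\lfloor n/(4m)\rfloor\geq n/(8m)$ and $E=\{e\tq1\leq e\leq l,\ e\equiv1\pmod h\}$, so that $|E|\geq l/h$. For $\beta\in\Z_n$ put $J_\beta=\{\beta+1,\dots,\beta+2l\}$. The $q$-orbit of a given element meets $J_\beta$ for at most $2lm\leq n/2$ values of $\beta$. So we can fix $\beta$ such that the set $E_0$ of elements of $E$ whose orbits miss $J_\beta$ has size at least $l/(2h)$.

Define $C$ by
\[\Nz(C)=T=\bigcup_{a\in\Z_m}q^aE_0.\]
As $h$ is separating, the residues $q^a$ are distinct modulo $h$. The union is therefore disjoint, and $\dim(C)\geq ml/(2h)\geq n/(16h)$. Since $E_0\subseteq\{1,\dots,l\}$ and $T$ misses $J_\beta$,
\begin{equation}\label{gap}
(E_0+T)\cap\{\beta+l+1,\dots,\beta+2l+1\}=\emptyset.
\end{equation}

Let $f=\sum_{z\in T+T}c_z\chi_z$ be a nonzero word of $C^2$. Choose a residue class modulo $h$ for which the part $f'$ of this sum supported on the class is nonzero. The word $f'$ is a linear combination of the $h$ cyclic shifts of $f$ by multiples of $n/h$. Hence $\omega(f')\leq h\,\omega(f)$.

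The class is that of $q^a+q^b$ for a unique unordered pair $a,b$. So every element of $T+T$ in it belongs to $q^aE_0+q^bE_0\subseteq q^a(E_0+T)$. Multiplying all indices $z$ by $q^{-a}$ only permutes the coordinates of $f'$. After this change the indices lie in one residue class modulo $h$, and by (\ref{gap}) they avoid $g=\lfloor(l+1)/h\rfloor$ consecutive terms of that class.

Up to a nonzero factor, the $i$-th coordinate of the permuted word is then the value at $\alpha^{-hi}$ of a nonzero polynomial of degree less than $n/h-g$. Each of the $n/h$ points $\alpha^{-hi}$ occurs $h$ times, so $\omega(f')\geq h(g+1)$. We conclude that
\[\omega(f)\geq g+1>\frac{l+1}h>\frac n{4mh}.\qedhere\]
\end{proof}

It remains to find small separating divisors.

\begin{lemma}\label{divisor}
Let $m=u_1\cdots u_k$ be a product of $k\geq2$ distinct primes. Then
\[h=\mathrm{lcm}\{q^{u_iu_j}-1\tq i<j\}\]
is a separating divisor of $q^m-1$.
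\end{lemma}

\begin{proof}
For $u\geq3$, the base $q$ digits of the residue of $q^a+q^b$ modulo $q^u-1$ determine the unordered pair $a,b$ modulo $u$. Indeed, there are two nonzero digits if $a\not\equiv b$. Otherwise there is a single one, in position $a$ if $q>2$ and in position $a+1$ if $q=2$.

Suppose that $q^a+q^b\equiv q^{a'}+q^{b'}\pmod h$. Then the two unordered pairs agree modulo every $u_iu_j$. If $a\equiv b\pmod m$, all four exponents agree modulo each $u_i$, and we are done. Otherwise choose $i$ with $a\not\equiv b\pmod{u_i}$. After exchanging $a'$ and $b'$ if necessary, we have $a\equiv a'$ and $b\equiv b'$ modulo $u_i$. For each $j\neq i$ the pairs must match in this same way modulo $u_iu_j$, because $a\not\equiv b'\pmod{u_i}$. Thus $a\equiv a'$ and $b\equiv b'$ modulo $m$.
\end{proof}

\begin{theorem}\label{nearly}
For every $q$ there are a constant $c$ and cyclic codes $C$ over $\F_q$, of arbitrarily large length $n$, such that
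\[\min\{\dim(C),\,d(C^2)\}\geq n\exp\bigl(-c(\ln\ln n)^4\bigr).\]
Their defining sets can be computed in time polynomial in $n$.
\end{theorem}

\begin{proof}
Take the first $k$ primes in Lemma~\ref{divisor}. By Chebyshev's estimate, $u_k=O(\ln m)$, and so
\[\ln h\leq(u_1+\cdots+u_k)^2\ln q=O(\ln^4m).\]
Now apply Proposition~\ref{sidon}, noting that $m\leq\log_2(n+1)$. The only choice in its proof is that of $\beta$, which can be found by trying all $n$ values.
\end{proof}

\begin{remark}
These codes satisfy the hypothesis of Corollary~\ref{bad}(3), which forces a loss of at least $(\ln n)^{1/2-o(1)}$ in each parameter. Separating divisors with $h\leq m^{O(1)}$, for infinitely many $m$, would reduce the loss in Theorem~\ref{nearly} to a power of $\ln n$. We do not know whether they exist.
\end{remark}

\section{Applications}

\subsection{Cyclic codes of arbitrary length}\label{repeated}

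For cyclic codes the semisimplicity assumption can be removed. We use the standard decomposition of repeated-root codes (see \cite{CMSS}).

\begin{proposition}
Let $C$ be a cyclic code over $\F_q$ of rate $R$ and length $p^an_0$, where $p\nmid n_0$. There is a cyclic code $C_0$ of length $n_0$ and rate at least $R/2$ such that $d(C^t)\leq(2p/R)\,d(C_0^t)$ for every $t\geq1$.
\end{proposition}

\begin{proof}
After a permutation of the coordinates, $C$ is an ideal of $\F_q[x,y]/\langle x^{p^a}-1,y^{n_0}-1\rangle$. It is a direct sum of ideals generated by $(x-1)^{v_j}e_j(y)$, where $0\leq v_j\leq p^a$ and the $e_j$ are the primitive idempotents of $A_q(n_0)$. The rate $R$ is the average of the numbers $1-v_j/p^a$, weighted by the dimensions of the codes $\langle e_j\rangle$. Let $C_0$ be generated by those $e_j$ with $1-v_j/p^a\geq R/2$. Its rate is at least $R/2$.

Let $p^b$ be the least power of $p$ with $p^b\geq\min\{2/R,p^a\}$. Then $p^b\leq2p/R$, and $v_j\leq p^a-p^{a-b}$ for the chosen indices. So $C$ contains $u(x)C_0$, where
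\[u(x)=(x-1)^{p^a-p^{a-b}}=\sum_{0\leq i<p^b}x^{ip^{a-b}}.\]
Since $u\star u=u$, the code $C^t$ contains $u(x)C_0^t$, whose minimum distance is $p^bd(C_0^t)$.
\end{proof}

Together with Theorems~\ref{main} and \ref{cubes}, this gives the next result.

\begin{corollary}
For every $q$ there is $c>0$ such that all cyclic codes over $\F_q$ of length $n$ and rate at least $R$ satisfy $d(C^2)=O_{q,R}(n^{1-cR^2})$ and $d(C^3)=O_{q,R}(1)$.
\end{corollary}

\subsection{The size of the alphabet}

Our bounds are uniform in $q$. If an abelian code has rate $R$ and $d(C^2)\geq\delta n$, then Theorem~\ref{main} gives
\[q+1\geq(\delta n)^{R^2/(8\ln(2/\delta))}.\]
So good abelian codes with good squares require $q\geq n^{\Omega(1)}$. Cyclic Reed--Solomon codes of any fixed rate below $1/2$ show that an alphabet of polynomial size suffices. For general linear codes, $q=2$ is enough \cite{Ran}.

\subsection{Abelian subcodes of algebraic geometry codes}

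Consider an algebraic geometry code of length $n$ over any extension of $\F_q$, defined by a divisor $G$ with $\deg G\leq(1-\delta)n/2$. We allow arbitrary nonzero column multipliers. Its square lies in a code defined by $2G$, and so it has minimum distance at least $\delta n$.

By Theorem~\ref{small}, every semisimple abelian code over $\F_q$ contained in it has dimension at most
\[n\exp\bigl(-c(\ln n)^{1/4}\bigr)\]
for large $n$, where $c>0$ depends only on $q$ and $\delta$. The group is not required to act on the curve.

\section{Conclusion}

We proved that, over a fixed field, neither cyclic codes nor semisimple abelian codes can combine positive rate with a square of linear minimum distance. At a fixed rate below $1/2$, the best exponent of the length in the minimum distance of the square lies strictly between $0$ and $1$, and all higher powers have bounded minimum distance. We also constructed cyclic codes that miss both goals by only a quasi-polylogarithmic factor. It remains open to close the gap in Corollary~\ref{exponent}, to decide whether the factor in Theorem~\ref{nearly} can be polylogarithmic, and to settle the case $t=1$.

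\begin{thebibliography}{99}

\bibitem{BJ} E. R. Berlekamp and J. Justesen, ``Some long cyclic linear binary codes are not so bad,'' \emph{IEEE Trans. Inf. Theory}, vol. 20, pp. 351--356, 1974.

\bibitem{Berman} S. D. Berman, ``Semisimple cyclic and Abelian codes. II,'' \emph{Cybernetics}, vol. 3, pp. 17--23, 1967.

\bibitem{BBS} J. J. Bernal, D. H. Bueno-Carre\~no and J. J. Sim\'on, ``Apparent distance and a notion of BCH multivariate codes,'' arXiv:2402.03938.

\bibitem{Camion} P. Camion, \emph{Abelian Codes}, MRC Tech. Sum. Rep. 1059, University of Wisconsin, Madison, 1970.

\bibitem{Cas} I. Cascudo, ``On squares of cyclic codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, pp. 1034--1047, 2019.

\bibitem{CMSS} G. Castagnoli, J. L. Massey, P. A. Schoeller and N. von Seemann, ``On repeated-root cyclic codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 37, pp. 337--342, 1991.

\bibitem{Chang} M.-C. Chang, ``A polynomial bound in Freiman's theorem,'' \emph{Duke Math. J.}, vol. 113, pp. 399--419, 2002.

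\bibitem{CS} E. Croot and O. Sisask, ``A probabilistic technique for finding almost-periods of convolutions,'' \emph{Geom. Funct. Anal.}, vol. 20, pp. 1367--1396, 2010.

\bibitem{EKL} S. Evra, E. Kowalski and A. Lubotzky, ``Good cyclic codes and the uncertainty principle,'' arXiv:1703.01080.

\bibitem{LW} S. Lin and E. J. Weldon, ``Long BCH codes are bad,'' \emph{Inform. Control}, vol. 11, pp. 445--451, 1967.

\bibitem{MW} C. Mart\'{\i}nez-P\'erez and W. Willems, ``Is the class of cyclic codes asymptotically good?'' \emph{IEEE Trans. Inf. Theory}, vol. 52, pp. 696--700, 2006.

\bibitem{Ran} H. Randriambololona, ``Asymptotically good binary linear codes with asymptotically good self-intersection spans,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, pp. 3038--3045, 2013.

\bibitem{Sanders} T. Sanders, ``On the Bogolyubov--Ruzsa lemma,'' \emph{Anal. PDE}, vol. 5, pp. 627--655, 2012.

\end{thebibliography}

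\end{document}
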